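\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\abf}{{\mathbf{a}}}
\newcommand{\gbf}{{\mathbf{g}}}
\newcommand{\kbf}{{\mathbf{k}}}
\newcommand{\qbf}{{\mathbf{q}}}
\newcommand{\ubf}{{\mathbf{u}}}
\newcommand{\vbf}{{\mathbf{v}}}
\newcommand{\wbf}{{\mathbf{w}}}
\newcommand{\xbf}{{\mathbf{x}}}
\newcommand{\Hbf}{{\mathbf{H}}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}

\title{Thin scatterers as a regular perturbation\\ of degenerate billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bolotin proved that a compact hyperbolic set of collision chains of a
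degenerate billiard persists when the scatterer is replaced by a convex tube of
small width $\eps$. We give a simpler proof. In terms of the support function of
the cross section of the tube, the reflection law is an equation which is affine
in $\eps$, and for $\eps=0$ it is the reflection law of the degenerate billiard.
So the perturbation is regular, and the theorem follows from one application of
the contraction principle, without asymptotic expansions or rescaling.
\end{abstract}

\section{Degenerate billiards}

\subsection{Definitions}

The setting is that of \cite{Bol}. Let $H(q,p)$ be a $C^3$ Hamiltonian on
$T^*M$, strictly convex and superlinear in $p$, and let the energy $E$ be fixed.
A \emph{segment} is a trajectory $\gamma:[0,\tau]\to M$, $\tau>0$, with energy
$E$. We identify it with the point $(q(0),p(0),\tau)\in T^*M\times\R$, and
measure the distance $d$ between segments in a fixed Riemannian metric on this
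space.

A \emph{chain} is a sequence of segments $\gamma=(\gamma_j)_{j\in\Z}$, its links,
in which $\gamma_{j-1}$ ends at the point $q_j$ where $\gamma_j$ starts. For two
chains put $d(\beta,\gamma)=\sup_j d(\beta_j,\gamma_j)$. The momentum jump
$\Delta p_j\in T^*_{q_j}M$ is the initial momentum of $\gamma_j$ minus the final
momentum of $\gamma_{j-1}$. Both momenta have energy $E$, and $H(q_j,\cdot)$ lies
strictly above its tangent planes. Hence the incoming and outgoing velocities at
$q_j$ satisfy
\begin{equation}
\label{eq:sign}
\langle \Delta p_j,v_j^{\rm in}\rangle<0<\langle \Delta p_j,v_j^{\rm out}\rangle
\qquad\mbox{if}\quad \Delta p_j\ne0 .
\end{equation}

Let $N\subset M$ be a smooth closed submanifold, the scatterer. A
\emph{collision orbit} is a segment which meets $N$ exactly at its two ends and
is not tangent to $N$ there. A \emph{collision chain} of the degenerate billiard
$(M,N,H=E)$ is a chain of collision orbits such that
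\begin{equation}
\label{eq:law0}
\Delta p_j|_{T_{q_j}N}=0,\qquad \Delta p_j\ne0,\qquad j\in\Z .
\end{equation}

\subsection{Discrete action functional}

A segment is \emph{nondegenerate} if its ends are not conjugate at fixed energy.
This means that the map taking a segment to its pair of ends in $M\times M$ is a
local diffeomorphism at this segment. Nearby segments are then $C^2$ functions of
their ends $q_-,q_+$. The derivatives of the Maupertuis action $\int p\,dq$ with
respect to $q_+$ and $q_-$ are the final momentum and minus the initial momentum.

Let $K$ be a discrete set. Suppose that for each $k\in K$ we have a continuous
family of nondegenerate collision orbits, parametrized by their ends
$(x_-,x_+)$ in an open set $U_k\subset N\times N$, with action $L_k(x_-,x_+)$.
A pair $(\kbf,\xbf)\in K^\Z\times N^\Z$ with $(x_j,x_{j+1})\in U_{k_j}$ encodes
a chain. The formal sum $A_\kbf$ below has a well defined derivative:
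\begin{equation}
\label{eq:A}
A_\kbf(\xbf)=\sum_{j\in\Z}L_{k_j}(x_j,x_{j+1}),\qquad
D_{x_j}A_\kbf(\xbf)=-\Delta p_j|_{T_{x_j}N}.
\end{equation}
If $A'_\kbf(\xbf)=0$, the pair is a \emph{trajectory} of the discrete Lagrangian
system (DLS) $\{L_k\}$. It is \emph{admissible} if all $\Delta p_j\ne0$, so that
it encodes a collision chain.

\subsection{Hyperbolic invariant sets}

Let $\calT$ be the shift on $K^\Z\times N^\Z$ with the product topology. The
Hessian $A''_\kbf(\xbf)$ at a trajectory is a tridiagonal operator on the space
$l_\infty$ of bounded sequences of tangent vectors. We use the working
definition of hyperbolicity from \cite{Bol}.

\begin{dfn}
\label{def:hyp}
A compact $\calT$-invariant set $\Lambda$ of trajectories is hyperbolic if the
Hessians $A''_\kbf(\xbf)$, $(\kbf,\xbf)\in\Lambda$, are invertible on $l_\infty$
and their inverses are uniformly bounded.
\end{dfn}

We write $\gamma(\lambda)$ for the chain encoded by $\lambda\in\Lambda$. As is
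implicit in \cite{Bol}, different points of $\Lambda$ encode different chains.
This convention is used only for the injectivity of the conjugacy below, which
would fail if one chain were listed under two codes.

\section{Billiards with thin scatterers}

\subsection{Shadowing theorem}

Let $f(x,u)=\exp_xu$, $u\in T_x^\perp N$, be the normal exponential map of a
smooth Riemannian metric on $M$. Let $B_x\subset T_x^\perp N$ be a compact convex
neighborhood of $0$. Its boundary $S_x$ is assumed to be smooth, to have positive
definite second fundamental form, and to depend smoothly on $x\in N$. Put
$$
N_\eps=\{f(x,\eps s):x\in N,\ s\in B_x\},\qquad
\Sigma_\eps=\partial N_\eps,\qquad \Omega_\eps=M\setminus N_\eps .
$$
If $N$ is not compact, this description of the obstacle is needed only in a
compact neighborhood of the chains under consideration.

A trajectory of the billiard $(\Omega_\eps,\Sigma_\eps,H=E)$ is a chain whose
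links lie in $\Omega_\eps$ except for their ends $q_j\in\Sigma_\eps$, and whose
jumps $\Delta p_j$ are nonzero and vanish on $T_{q_j}\Sigma_\eps$. Its state at
the $j$-th reflection is the restriction of the momentum to
$T_{q_j}\Sigma_\eps$. One state determines the whole trajectory, and the billiard
map $T_\eps$, defined on a subset of $T^*\Sigma_\eps$, takes each state to the
next one. This billiard is also a DLS, with $\Sigma_\eps$ in place of $N$. We
denote the Hessian of its action by $\Hbf$, and use on $\Sigma_\eps$ the metric
induced from $M$.

The following is the main theorem of \cite{Bol} (Theorem 2.4 in the arXiv
version).

\begin{thm}
\label{thm:main}
Let $\Lambda$ be a compact hyperbolic invariant set of admissible trajectories.
There exist $\eps_0,\delta,C>0$ such that the following holds for
$0<\eps<\eps_0$.
\begin{enumerate}
\item For every $\lambda\in\Lambda$ the billiard $(\Omega_\eps,\Sigma_\eps,H=E)$
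has exactly one trajectory $\beta=\beta(\lambda)$ with
$d(\beta,\gamma(\lambda))\le\delta$. It satisfies
$d(\beta,\gamma(\lambda))\le C\eps$.
\item This trajectory is hyperbolic: $\|\Hbf^{-1}\|_\infty\le C$.
\item The states of these trajectories form a compact hyperbolic invariant set
$\Lambda_\eps\subset T^*\Sigma_\eps$, and $T_\eps:\Lambda_\eps\to\Lambda_\eps$ is
topologically conjugate to $\calT:\Lambda\to\Lambda$.
\end{enumerate}
\end{thm}

Thus shadowing is understood link by link, and uniqueness holds in a neighborhood
whose size does not depend on $\eps$.

For a finite set $N$ and Euclidean billiards the result is due to Chen
\cite{Chen1,Chen2}, who used the anti-integrable limit of Aubry and Abramovici
\cite{AA}; see also \cite{BT}. F\'ejoz, Knauf and Montgomery \cite{FKM} studied
the thickening of linear scatterers for finite itineraries. For the general
statement we know only the proof in \cite{Bol}. There the reflection points are
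written as $f(x_j,\eps s_j)$, $s_j\in S_{x_j}$. The action does not depend on
$s_j$ at $\eps=0$, so the problem is singular. One expands the action in $\eps$,
finds approximate values of $s_j$ as nondegenerate maximum points of the first
order terms, and continues them using equations of two different orders in
$\eps$. The bound obtained for the inverse Hessian is of order $\eps^{-1}$.

We also solve an equation in $l_\infty$, but we let the reflection points vary
freely in $M$. The trajectories then satisfy an exact equation
$$
F(\qbf)+\eps G(\qbf)=0,
$$
where $F$ and $G$ do not depend on $\eps$ and the collision chain is a
nondegenerate zero of $F$. The expansion with its remainder estimates, the
auxiliary extremal problem and the two scales all disappear. The same equation
gives uniqueness and the conjugacy, and its derivation shows that the links do
not cross the tube. These three points are not spelled out in \cite{Bol}.

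\subsection{Reflection law}

A chart on $N$ and a trivialization of $T^\perp N$ over it define, by means of
$f$, coordinates $q=(x,u)$ on $M$ in which
$$
N=\{u=0\},\qquad N_\eps=\{u\in\eps B_x\}.
$$
We write covectors as $\pi=(\eta,\xi)=\eta\,dx+\xi\,du$. Let
$$
h(x,\xi)=\max_{s\in B_x}\langle\xi,s\rangle
$$
be the support function. The Gauss map of $S_x$ is a diffeomorphism, so $h$ is
smooth for $\xi\ne0$, and the derivative $h_\xi(x,\xi)$ is the point of $S_x$ at
which $\xi$ is an outer normal.

For $\eps>0$ let $\calR_\eps\subset T^*M$ be the set of \emph{outer conormals} to
$\Sigma_\eps$. These are the pairs $(q,\pi)$ such that $q\in\Sigma_\eps$ and
$\pi$ vanishes on $T_q\Sigma_\eps$ and is positive on the side of $\Omega_\eps$.
By (\ref{eq:sign}), every billiard trajectory satisfies
\begin{equation}
\label{eq:law}
(q_j,\Delta p_j)\in\calR_\eps,\qquad j\in\Z .
\end{equation}
Let $\calR_0$ be the set of nonzero conormals to $N$. Then (\ref{eq:law}) with
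$\eps=0$ is the law (\ref{eq:law0}).

\begin{lem}
\label{lem:law}
For all small $\eps\ge0$ the set $\calR_\eps$ is given by $\xi\ne0$ and
\begin{equation}
\label{eq:Psi}
\Psi_\eps(q,\pi):=\big(\eta+\eps h_x(x,\xi),\ u-\eps h_\xi(x,\xi)\big)=0 .
\end{equation}
If $(q,\pi)\in\calR_\eps$ and $\eps>0$, then the function
$\varphi(x',u')=\langle\xi,u'\rangle-\eps h(x',\xi)$ satisfies
\begin{equation}
\label{eq:phi}
\varphi|_{N_\eps}\le0,\qquad \varphi(q)=0,\qquad d\varphi(q)=\pi .
\end{equation}
\end{lem}

\begin{proof}
The case $\eps=0$ is clear. For $\eps>0$ and $\xi\ne 0$, the equation
$u=\eps h_\xi(x,\xi)$ says that $q=(x,u)$ lies on $\Sigma_\eps$ and that $\xi$ is
an outer normal to $S_x$ at $u/\eps$. By the definition of $h$, we then have
$\varphi\le0$ on $N_\eps$ and $\varphi(q)=0$. Hence
$d\varphi(q)=(-\eps h_x(x,\xi),\xi)$ is an outer conormal at $q$. Its positive
multiples, obtained by scaling $\xi$, are all the outer conormals at $q$.
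\end{proof}

For example, a round tube has $h=|\xi|$, and (\ref{eq:Psi}) reads $\eta=0$,
$u=\eps\xi/|\xi|$. This is the familiar rule that colliding balls exchange
momentum along their line of centers.

The lemma is elementary convex duality. The support function evaluated on the
jump of velocity is the generating function used for convex plane billiards by
Bialy and Mironov \cite[Section 2]{BM}. The point $h_\xi$ is the maximum point
which appears in \cite{Bol} as a first approximation. What simplifies the proof
is that (\ref{eq:Psi}) is exact and remains regular at $\eps=0$.

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The links of all the chains $\gamma(\lambda)$ form a compact set $\calK$, the
image of $\Lambda$ under the continuous map $\lambda\mapsto\gamma_0(\lambda)$.
Cover their ends by finitely many charts as above, so that each end has a ball of
fixed radius inside one chart. Fix $\lambda=(\kbf,\abf)\in\Lambda$, put
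$\gamma=\gamma(\lambda)$, and use such a chart near each $a_j$, with the origin
moved to $a_j$. By compactness, all constants in this section are independent of
$\lambda$, $j$ and $\eps$. We decrease $\eps_0$ finitely many times.

\medskip
\noindent\textbf{Step 1. Solving the reflection law.}
Since the segments in $\calK$ are nondegenerate, there are $r_0,\delta_0>0$ such
that any points $q_j,q_{j+1}$ with $|q_j|,|q_{j+1}|\le r_0$ are joined by exactly
one segment $\delta_0$-close to $\gamma_j$. This segment is a uniformly $C^2$
function of its ends. So each sequence $\qbf=(q_j)=(x_j,u_j)$ with
$\|\qbf\|_\infty\le r_0$ defines a chain, whose jump $\Delta p_j=(\eta_j,\xi_j)$
is a function of $q_{j-1},q_j,q_{j+1}$. At $\qbf=0$ we have $\eta_j=0$, and
$|\xi_j|$ is bounded away from zero by admissibility and compactness. Decreasing
$r_0$, we keep such a bound on the whole ball.

By Lemma \ref{lem:law}, condition (\ref{eq:law}) is the equation
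$$
\Phi_\eps(\qbf):=\big(\Psi_\eps(q_j,\Delta p_j)\big)_{j\in\Z}
=F(\qbf)+\eps G(\qbf)=0,
$$
where
$$
F_j=(\eta_j,u_j),\qquad G_j=\big(h_x(x_j,\xi_j),-h_\xi(x_j,\xi_j)\big).
$$
The maps $F,G$ from the ball to $l_\infty$ are bounded, with bounded and
Lipschitz derivatives, and $F(0)=0$. By (\ref{eq:A}),
$(\eta_j)=-A'_\kbf(\xbf)$ when $\ubf=0$. Hence, in the variables $(\xbf,\ubf)$,
$$
P:=DF(0)=\begin{pmatrix}-A''_\kbf(\abf)&*\\ 0&I\end{pmatrix},
$$
and Definition \ref{def:hyp} gives $\|P^{-1}\|\le c$.

Choose $r\in(0,r_0]$ and $\eps_0>0$ so that for $\|\qbf\|_\infty\le r$ and
$0\le\eps\le\eps_0$,
$$
\|D\Phi_\eps(\qbf)-P\|\le\frac1{2c},\qquad 2c\eps\|G(0)\|_\infty\le r .
$$
Then $\qbf\mapsto\qbf-P^{-1}\Phi_\eps(\qbf)$ maps the $r$-ball into itself and
has Lipschitz constant $1/2$. So $\Phi_\eps$ has exactly one zero $\qbf$ in this
ball, and
\begin{equation}
\label{eq:est}
\|\qbf\|_\infty\le2c\eps\|G(0)\|_\infty,\qquad
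\|D\Phi_\eps(\qbf)^{-1}\|\le2c .
\end{equation}
The corresponding chain $\beta$ satisfies $d(\beta,\gamma)\le C\eps$. Take
$\delta\in(0,\delta_0]$ so small that every chain $\delta$-close to $\gamma$ has
its vertices in the $r$-ball, and let $2C\eps_0\le\delta$. We have proved:
\begin{itemize}
\item[$(*)$] \emph{For $0\le\eps\le\eps_0$, exactly one chain $\beta$ with
$d(\beta,\gamma)\le\delta$ satisfies (\ref{eq:law}), and
$d(\beta,\gamma)\le C\eps$.}
\end{itemize}
From now on $\eps>0$, and $\beta=\beta(\lambda)$ is this chain.

\medskip
\noindent\textbf{Step 2. The links avoid the tube.}
Let $\varphi_j$ be the function (\ref{eq:phi}) for $(q_j,\Delta p_j)$. Its time
derivatives along $\beta_{j-1}$ and $\beta_j$ at $q_j$ are the two numbers in
(\ref{eq:sign}). They are bounded away from zero for the chains
$\gamma(\lambda)$, hence also for $\beta$ when $\eps$ is small. The second time
derivatives are uniformly bounded. So there is $t_0>0$ such that $\varphi_j>0$ at
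all times in $(0,t_0]$ before or after the $j$-th reflection. By (\ref{eq:phi}),
these parts of the links lie in $\Omega_\eps$.

The rest of $\beta_j$ is $O(\eps)$-close to $\gamma_j([t_0/2,\tau_j-t_0/2])$,
where $\tau_j$ is the duration of $\gamma_j$. Since $\calK$ is a compact set of
collision orbits, these arcs stay at a distance from $N$ which is bounded below.
The tube is $O(\eps)$-close to $N$, so the rest of $\beta_j$ also lies in
$\Omega_\eps$ for small $\eps$. Thus $\beta$ is a billiard trajectory. All
billiard trajectories satisfy (\ref{eq:law}), so $(*)$ gives statement 1.

\medskip
\noindent\textbf{Step 3. Hyperbolicity.}
Let $\wbf=(w_j)$, $w_j\in T^*_{q_j}\Sigma_\eps$, be bounded. Extend $w_j$ to a
covector $\hat w_j\in T^*_{q_j}M$ of the same norm. For a bounded sequence
$\vbf=(v_j)$, $v_j\in T_{q_j}M$, consider the vectors
$$
\big(v_j,\ D(\Delta p_j)\vbf+\hat w_j\big)\in T_{(q_j,\Delta p_j)}T^*M .
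$$
We express in two ways the condition that they are all tangent to $\calR_\eps$.

Locally $\calR_\eps$ is defined by $q\in\Sigma_\eps$ and
$\pi|_{T_q\Sigma_\eps}=0$, and the derivative of the billiard action in $q_j$ is
$-\Delta p_j|_{T_{q_j}\Sigma_\eps}$. So the condition means that
$v_j\in T_{q_j}\Sigma_\eps$ for all $j$ and $\Hbf\vbf=\wbf$. On the other hand,
$\calR_\eps$ is the zero set of $\Psi_\eps$, which is a submersion because its
derivative in $(\eta,u)$ is the identity. So the condition also means that
$$
D\Phi_\eps(\qbf)\vbf=-\big(D_\pi\Psi_\eps(q_j,\Delta p_j)\,\hat w_j\big)_{j\in\Z}.
$$
By (\ref{eq:est}) this equation has a unique bounded solution, and
$\|\vbf\|_\infty\le{\rm const}\,\|\wbf\|_\infty$. This proves statement 2.

\medskip
\noindent\textbf{Step 4. Conjugacy.}
Let $\psi(\lambda)\in T^*\Sigma_\eps$ be the state of $\beta(\lambda)$ at $q_0$,
and put $\Lambda_\eps=\psi(\Lambda)$. Uniqueness in $(*)$ gives
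$\psi\circ\calT=T_\eps\circ\psi$.

Let $\lambda_m\to\lambda$. The links of $\beta(\lambda_m)$ lie in a compact
neighborhood of $\calK$, so every subsequence has a further subsequence
converging link by link. The limit is a chain $C\eps$-close to $\gamma(\lambda)$.
It satisfies (\ref{eq:law}), since the jumps stay away from zero. By $(*)$ it
equals $\beta(\lambda)$. Hence $\psi$ is continuous.

If $\psi(\lambda)=\psi(\lambda')$, then $\beta(\lambda)=\beta(\lambda')$, and so
$d(\gamma(\lambda),\gamma(\lambda'))\le2C\eps\le\delta$. Now $(*)$ with $\eps=0$
gives $\gamma(\lambda)=\gamma(\lambda')$, that is, $\lambda=\lambda'$. Since
$\Lambda$ is compact, $\Lambda_\eps$ is compact and $\psi$ is a homeomorphism
onto it. By Step 3, $\Lambda_\eps$ is hyperbolic in the sense of Definition
\ref{def:hyp}. This proves statement 3. \qed

\begin{rem}
Steps 1 and 2 also work for a periodic collision chain, or for a finite one with
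fixed ends outside $N$, provided that the Hessian of its finite action sum is
nondegenerate. One only replaces $l_\infty$ by the space of periodic or finite
sequences. This gives Theorems 2.2 and 2.3 of \cite{Bol}.
\end{rem}

\begin{rem}
The dimension of $N$ played no role, so it may differ between components. A fixed
wall disjoint from $N$, locally the boundary of a table $\{u>0\}$, can be
included as one more component: Lemma \ref{lem:law} holds for it with $h=0$ and
$\xi>0$, and the proof is unchanged.
\end{rem}

\subsection{Stable and unstable subspaces}

For twist maps, hyperbolicity in terms of the Hessian is equivalent to the usual
one. This is a result of Aubry, MacKay and Baesens \cite{AMB}, on which
\cite{Bol} relies. For completeness we include the standard argument which gives
the invariant splitting over $\Lambda_\eps$. Here $\eps$ is fixed, and constants
may depend on $\eps$ but not on the trajectory.

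By (\ref{eq:sign}), $\beta_j$ is transverse to $\Sigma_\eps$ at both ends, so
$T_\eps$ is a local diffeomorphism near $\Lambda_\eps$. A segment near $\beta_j$
with ends on $\Sigma_\eps$ is smoothly parametrized by its initial state and
also, by nondegeneracy, by its two ends. Hence $(q_j,q_{j+1})$ are local
coordinates on $T^*\Sigma_\eps$. In these coordinates the orbits of $DT_\eps$ are
the solutions $\vbf$, bounded or not, of $\Hbf\vbf=0$. By compactness, the norm
of the $j$-th vector of such an orbit is uniformly comparable with
$|v_j|+|v_{j+1}|$.

Let $E^s$ and $E^u$ be the spaces of solutions bounded as $j\to+\infty$ and as
$j\to-\infty$, respectively. They are invariant, and $E^s\cap E^u=\{0\}$ because
$\Hbf$ is injective on $l_\infty$.

Given a solution $\vbf$, let $\vbf^+$ equal $\vbf$ for $j\ge1$ and $0$ for
$j\le0$. Then $\wbf=\Hbf\vbf^+$ is supported at $j=0,1$, and
$\|\wbf\|_\infty\le c_1(|v_0|+|v_1|)$. Put $\gbf=\Hbf^{-1}\wbf\in l_\infty$.
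Conjugation by the weights $e^{\kappa\min(|j|,m)}$ changes the tridiagonal
operator $\Hbf$ by $O(\kappa)$ in norm, uniformly in $m$. For a small $\kappa>0$
the inverses of the conjugated operators are therefore uniformly bounded. Letting
$m\to\infty$, we get
\begin{equation}
\label{eq:decay}
|g_j|\le c_2e^{-\kappa|j|}(|v_0|+|v_1|).
\end{equation}
The solution $\vbf^u=\vbf^+-\gbf$ equals $-\gbf$ for $j\le0$, and the solution
$\vbf^s=\vbf-\vbf^u$ equals $\gbf$ for $j\ge1$. So $E^s\oplus E^u$ is the whole
solution space. If $\vbf\in E^s$, then $\vbf=\vbf^s$, and (\ref{eq:decay}) is a
uniform exponential estimate for $\vbf$ in forward time. If $\vbf\in E^u$, then
$\vbf=\vbf^u$, and we get the same estimate in backward time. Thus $\Lambda_\eps$
is a uniformly hyperbolic set of $T_\eps$ in the usual sense.

\end{document}
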